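\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Mock theta functions of large order]
{Hecke--Rogers series and the growth of\\ mock theta functions of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F37; Secondary 11F27, 11R44}
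\keywords{Mock theta functions, Hecke--Rogers double sums, forms of weight one, real quadratic fields}

\begin{abstract}
Ramanujan's fifth and seventh order mock theta vectors have poles of order only $1/120$ and $1/168$. We show that a primitive mock theta function of large index $N$ has a pole of order greater than $(1-N^{-\delta})/24$, provided $N$ has at most $\delta\log N/\log\log N$ prime factors. The constant $1/24$, which is that of the partition generating function, is best possible. In particular, any smaller bound can be met in only finitely many prime orders. The proof uses Hecke--Rogers series and the recent zero-free half-plane for Hecke $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The mock theta functions in Ramanujan's last letter have orders $3$, $5$ and $7$. Building on the work of Andrews \cite{An} and Zwegers \cite{Zw}, Zagier \cite{Za} constructed analogues of every larger prime order. It is natural to ask whether these can be chosen to resemble Ramanujan's examples, whose coefficients grow remarkably slowly.

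Throughout, $q=e^{2\pi i\tau}$, $v=\operatorname{Im}\tau$, $\sgn(0)=0$ and $\eta(\tau)=\sum_{a>0}\leg{12}{a}q^{a^2/24}$. For the seventh order function $\mathcal F_0(q)=\sum_{n\ge0}q^{n^2}/(q^{n+1};q)_n$, Garvan \cite{Ga} proved the Hecke--Rogers identity
\begin{equation}\label{eq:garvan}
\eta(\tau)\,q^{-1/168}\mathcal F_0(q)=
\sum_{\substack{3|b|<7|a|\\ a\equiv1\ (6),\ b\equiv1,13\ (42)}}
\sgn(b)\leg{12}{ab}\leg b7 q^{(7a^2-b^2)/168},
\end{equation}
together with companions for $\mathcal F_1$, $\mathcal F_2$ and the fifth order functions $\chi_0$, $\chi_1$. An identity of this kind shows that a mock theta function grows no faster than $1/\eta$. We use such identities in the opposite direction, to show that in large order it cannot grow appreciably more slowly.

For an odd function $\xi$ on $\Z/2N\Z$ put
$$
\Theta^*_\xi(\tau)=\sum_{b\in\Z}\xi(b)\sgn(b)\erfc\bigl(|b|\sqrt{\pi v/N}\bigr)q^{-b^2/4N}.
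$$

\begin{defn}
A \textbf{mock theta function} of index $N$ and type $\xi$ is a holomorphic function $H$ such that $\widehat H=H-\Theta^*_\xi$ transforms like a modular form of weight $1/2$ on a congruence subgroup and grows at most exponentially at the cusps. It is \textbf{primitive} if $\xi(b)\ne0$ for some $b$ prime to $2N$. Its \textbf{growth} $c(H)$ is the least $c\ge0$ such that
$$
\widehat H|_{1/2}\gamma=O\bigl(|q|^{-c/24}\bigr)\quad\text{as $v\to\infty$, for every }\gamma\in\mathrm{SL}_2(\Z).
$$
\end{defn}

Primitivity prevents the index from being inflated by writing $b^2/4N$ as $(kb)^2/4k^2N$. The value $c=1$ is the growth of $1/\eta$, and so of the partition numbers. In the physics literature $c(H)$ appears as an effective central charge.

For a prime $p\ge5$, we say that $H$ has \textbf{order} $p$ if it has index $6p$ and its type is a nonzero multiple of
$$
\xi_{p,k}(b)=\leg{12}{b}\bigl(\mathbf 1_{b\equiv k\ (p)}-\mathbf 1_{b\equiv-k\ (p)}\bigr),\qquad p\nmid k.
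$$
Such functions are primitive. The functions $q^{-1/120}(\chi_0(q)-2)$ and $q^{-1/168}\mathcal F_0(q)$ have orders $5$ and $7$, and growth $1/5$ and $1/7$.

The type determines $H$ only up to a weakly holomorphic modular form, and the problem is to make $c(H)$ small. Dabholkar, Murthy and Zagier \cite[\S9]{DMZ} studied this problem for mock Jacobi forms of weight one. Cheng and Duncan \cite{CD} classified the mock Jacobi theta functions with the extreme value $c=6/N$. These correspond to genus zero groups, have $N\le78$, and account for Ramanujan's examples. More recently, Costin, Dunne and Saraeb \cite{CDS} proved that minimal growth characterizes the classical functions of orders $5$, $7$ and $11$, and Jagadale \cite{Ja} discussed minimizing $c$ as a way of selecting the dual of a false theta function.

Our main result is an asymptotically sharp lower bound. Let $\omega(N)$ be the number of distinct prime factors of $N$.

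\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. If $N$ is sufficiently large and $\omega(N)\le\delta\log N/\log\log N$, then every primitive mock theta function $H$ of index $N$ satisfies
$$
c(H)>1-N^{-\delta}.
$$
\end{thm}

The hypothesis excludes only those $N$ for which $\omega(N)$ is within a constant factor of its maximal order. In terms of poles $q^{-\Delta/4N}$, Cheng and Duncan show that $\Delta>1$ is needed when $N>78$, while Theorem \ref{thm:main} shows that $\Delta\ge(1-o(1))N/6$ is needed.

\begin{cor}
Let $c<1$ and $k\ge1$. Only finitely many $N$ with $\omega(N)\le k$ occur as the index of a primitive mock theta function of growth at most $c$. In particular, only finitely many prime orders occur.
\end{cor}

The corollary fails for $c=1$, because \eqref{eq:garvan} belongs to an infinite family.

\begin{thm}\label{thm:sharp}
Let $p$ be prime. If $p\equiv1\pmod{12}$, choose positive integers with $r^2-ps^2=-1$ and put $\theta=r/s$. If $p\equiv7\pmod{24}$, choose positive integers with $r^2-ps^2=2$ and put $\theta=ps/r$. Then for $p\nmid k$,
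$$
M_{p,k}(\tau)=\frac1{\eta(\tau)}\sum_{a>0}\ \sum_{|b|<\theta a}\sgn(b)\leg{12}{a}\xi_{p,k}(b)\,q^{(pa^2-b^2)/24p}
$$
is a mock theta function of order $p$, and $1-p^{-\delta}<c(M_{p,k})<1$ when $p$ is large.
\end{thm}

For $p=7$ we may take $\theta=7/3$, and \eqref{eq:garvan} says that $M_{7,1}=2q^{-1/168}\mathcal F_0$. The construction of $M_{p,k}$ is a direct application of Zwegers's theory, included to show that Theorem \ref{thm:main} is sharp.

\medskip
\textit{Idea of Proof}. If $c(H)<1$, then $\eta H$ is a Hecke--Rogers series for $F=\Q(\sqrt{6N})$ plus a cusp form of weight one. We have no control over the size of this cusp form. Garvan's coefficient relations \cite[\S5]{Ga} come from the primes inert in $F$. We use Hecke operators at \emph{split} primes to remove every newform not induced from $F$. What remains is a sum over ideals of a piecewise linear function on a union of circles. If its early coefficients vanish, then the prime coefficients force this function to have small support, while the coefficients without small prime factors force it to have large support.

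Besides classical facts and Zwegers's theorem, we use three results.
\begin{enumerate}
\item[(DS)] \cite{DS} A newform of weight one corresponds to an irreducible two-dimensional Artin representation with the same Euler factors and conductor. This representation is induced from a quadratic field, or has projective image $A_4$, $S_4$ or $A_5$.
\item[(MV)] \cite[Theorem 1.1]{MV} There is $\delta_0\in(0,1/4)$ such that $L(1/2,\pi)\ll C(\pi)^{1/4-\delta_0}$ for unitary automorphic representations $\pi$ of $\mathrm{GL}_1$ and $\mathrm{GL}_2$ over $\Q$, where $C(\pi)$ is the analytic conductor.
\item[(ZF)] Dirichlet $L$-functions \cite{Op}, and $L$-functions of finite order Hecke characters of quadratic fields \cite{Liu}, have no zeros in $\operatorname{Re}s>7/8$.
\end{enumerate}
The sources for (ZF) are preprints from 2026, and our lower bounds depend on them.

Section \ref{sec:weights} passes from mock theta functions to sums over ideals. Section \ref{sec:first} bounds the first nonzero coefficient of such a sum. The theorems are proved in Sections \ref{sec:main} and \ref{sec:sharp}. Except in Section \ref{sec:sharp}, $N$ is large. Implied constants are absolute, and $o(1)$ refers to $N\to\infty$.

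\section{Mock Theta Functions and Hecke--Rogers Weights}\label{sec:weights}

The metaplectic group acts on types through the Weil representation on functions modulo $2N$. The translation $\tau\mapsto\tau+1$ multiplies $\xi(b)$ by $e^{-2\pi ib^2/4N}$. Up to nonzero scalars, $\tau\mapsto-1/\tau$ acts by the Fourier transform, and the matrices that are diagonal modulo $4N$ act by $\xi(b)\mapsto\xi(ab)$, $a\in(\Z/2N\Z)^\times$.

\begin{lem}\label{lem:type}
Let $H$ be primitive of index $N$, and let $W$ be the representation generated by its type.
\begin{enumerate}
\item[(i)] Each $\xi\in W$ is the type of a mock theta function $H_\xi$ with $c(H_\xi)\le c(H)$, and the map $\xi\mapsto\widehat H_\xi$ can be chosen linear and equivariant.
\item[(ii)] There are signs $\epsilon_p$, $p\mid2N$, with $\epsilon_2=1$ if $N$ is odd, such that $W$ contains every Dirichlet character $\xi=\prod\xi_p$ modulo $2N$ with $\xi_p(-1)=\epsilon_p$ for all $p$.
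\end{enumerate}
\end{lem}

\begin{proof}
The translates of $\widehat H$ span a representation of a finite group, all of whose elements have growth at most $c(H)$. Taking the type maps it equivariantly onto $W$. An equivariant section gives (i).

By primitivity and scaling, $W$ contains a function that is nonzero at $1$. Projecting to an eigenspace of the translation gives a nonzero $\xi'\in W$ supported on
$$
\{b\bmod 2N:b^2\equiv1\ (4N)\}=\textstyle\prod_{p\mid N}\{\pm1\}.
$$
Choose a character $(\epsilon_p)$ of this group that is not orthogonal to $\xi'$. If $\xi$ extends it, then $\sum_a\bar\xi(a)\xi'(ab)$ is a nonzero multiple of $\xi(b)$.
\end{proof}

Until the end of Section \ref{sec:first}, $6N$ is not a square. Let $F=\Q(\sqrt{6N})\subset\R$, with conjugation $\alpha\mapsto\alpha'$ and quadratic character $\chi_F$. Put $t(\alpha)=\frac12\log|\alpha/\alpha'|$. For $\lambda=6b+a\sqrt{6N}$ and $t\in\R$ put
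$$
Q(\lambda)=Na^2-6b^2=-\frac{\lambda\lambda'}6,\qquad
w(\lambda)=\frac12\leg{12}a\xi(b),\qquad
b_t=\frac{e^{-t}\lambda+e^t\lambda'}{12}.
$$
Summing over $a,b\in\Z$, define
\begin{align*}
E_t&=\sum w(\lambda)\sgn(b_t)\erfc\bigl(|b_t|\sqrt{24\pi v}\bigr)q^{Q(\lambda)},\\
Z_t&=\sum w(\lambda)\bigl(\sgn b-\sgn b_t\bigr)q^{Q(\lambda)}-E_0+E_t.
\end{align*}
Note that $E_0(\tau)=(\eta\,\Theta^*_\xi)(24N\tau)$. Zwegers \cite[Chapter 2]{Zw} showed that $Z_t$ transforms with weight one, the function $w$ being transformed by the Weil representation of $Q$. This representation is independent of $t$, and is the one governing the product of $\eta(24N\tau)$ and the complex conjugate of $\sum\bar\xi(b)bq^{6b^2}$. Since $Q$ is anisotropic, $Z_t$ decays exponentially at every cusp, uniformly for bounded $t$.

Now let $\xi$ be an odd Dirichlet character modulo $2N$, and put $\varphi=\leg{12}{\cdot}\xi$, $\psi=\varphi\chi_F$ and $C=6^5$. Let $\Z_S$ be the ring of rationals with denominator prime to $6N$. Let $P$ be the group of totally positive numbers
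$$
\alpha=x+yC\sqrt{6N},\qquad x\in\Z_S^\times,\quad y\in\Z_S.
$$
Then $\varphi(\alpha)=\varphi(x)$ is a character of $P$. The function $w$ makes sense for $a,b\in\Z_S$, and $w(\alpha\lambda)=\varphi(\alpha)w(\lambda)$.

Let $I$ be the group of fractional ideals of $F$ prime to $6N$. Ideals that we count or sum over are integral and lie in $I$. Such an ideal is \emph{primitive} if no integer greater than $1$ divides it. Define
$$
\G=(I\times\R)\big/\{((\alpha),-t(\alpha)):\alpha\in P\}.
$$
We write $\G$ additively, and write $[\fa]$ for the image of $(\fa,0)$, so that $[\bar\fa]=-[\fa]$. The group $\G$ consists of $h$ circles of length $R$. Here $h$ is the narrow class number of $\mathcal O=\Z[C\sqrt{6N}]$, and $e^R$ is its fundamental totally positive unit. The class number formula, Siegel's theorem and genus theory give
\begin{equation}\label{eq:size}
|\G|=hR=N^{1/2+o(1)},\qquad \#\G[2]=N^{o(1)},
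\end{equation}
where $|\cdot|$ denotes length. Also $R\ge\frac12\log N$, and multiplication by the unit $e^{2R}$ preserves $w$.

Fix $d\mid144$ for which
$$
\Omega=\{\lambda:\ a,b\in\Z_S,\ \lambda>0>\lambda',\ w(\lambda)\ne0,\ Q(\lambda)\in d\,\Z_S^\times\}
$$
is nonempty. Such a $d$ exists by the Chinese remainder theorem, because the values of $Q$ at $(a,b)=(1,1)$ and $(1,5)$ differ by $144$. Let $\fa_\lambda$ be the part of $(\lambda)$ prime to $6N$, so that $\Nm\fa_\lambda=Q(\lambda)/d$. Put
$$
\sigma(s)=\sgn(s)\max\Bigl(1-\frac{|s|}{2R},\,0\Bigr),\qquad
\Psi_0(\fa,s)=2\sum_{\lambda\in\Omega,\ \fa_\lambda=\fa}w(\lambda)\,\sigma(t(\lambda)+s).
$$
The substitutions $\lambda\mapsto\alpha\lambda$ and $\lambda\mapsto-\lambda'$ show that $\Psi=\Psi_0$ satisfies
\begin{equation}\label{eq:rules}
\Psi(\alpha\fa,s-t(\alpha))=\varphi(\alpha)\Psi(\fa,s)\quad(\alpha\in P),\qquad
\Psi(\bar\fa,-s)=\Psi(\fa,s).
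\end{equation}

\begin{defn}
A \textbf{Hecke--Rogers weight} of size $m$ is a function on $I\times\R$ of the form
$$
\Psi(\fa,s)=\sum_{\fm}c_\fm\Psi_0(\fa\fm,s)+\Phi(\fa).
$$
Here $\fm$ runs over the primitive ideals of norm at most $m$, the numbers $c_\fm=c_{\bar\fm}$ are not all zero, and $\Phi$ is any solution of \eqref{eq:rules} independent of $s$. Its \textbf{coefficients} are
$$
A_\Psi(n)=\sum_{\Nm\fa=n}\Psi(\fa,0),\qquad (n,6N)=1.
$$
Its \textbf{support} is the closure in $\G$ of the set where $\Psi\ne0$. Its \textbf{break points} are the points $(\fa_\lambda\fm^{-1},-t(\lambda))$ with $\lambda\in\Omega$ and $c_\fm\ne0$.
\end{defn}

Between break points $\Psi$ is affine in $s$, and at a break point it is the mean of its one-sided limits. On a circle without break points it is constant in $s$, since $|\Psi|$ is periodic.

\begin{lem}\label{lem:support}
A weight $\Psi$ of size $m\le N^{1/10}$ has $O(m^2)$ break points in $\G$. Its support is a nonempty union of circles without break points and of arcs joining consecutive break points. Each of these has length at least $\frac13\log N$ and has at most one zero of $\Psi$ in its interior.
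\end{lem}

\begin{proof}
The product of two numbers $6b+a\sqrt{6N}$ lies in $6\Z_S[\sqrt{6N}]$. Hence $d\lambda_1/\lambda_2\in\Z_S[\sqrt{6N}]$ for $\lambda_1,\lambda_2\in\Omega$. For the same reason, $\lambda_1/\lambda_2\in P$ if their coordinates agree modulo $Cd$. So each $\fm$ contributes at most $(Cd)^2$ break points.

Suppose $(\fa,s_1)$ and $(\fa,s_2)$ arise from $(\lambda_1,\fm_1)$ and $(\lambda_2,\fm_2)$. The number $\nu=d\,\Nm\fm_2\,\lambda_1/\lambda_2$ is totally positive, and the part of $(\nu)$ prime to $6N$ is $\fm_1\bar\fm_2$. Thus $\nu\in\Z[\sqrt{6N}]$, $\nu\nu'\le d^2m^2$ and $t(\nu)=s_2-s_1$. If $\nu$ is rational, primitivity gives $\fm_1=\fm_2$, and then $\lambda_1=\lambda_2$. Otherwise
$$
|\sinh(s_2-s_1)|=\frac{|\nu-\nu'|}{2\sqrt{\nu\nu'}}\ge\frac{\sqrt{6N}}{dm}.
$$
This gives the spacing. It also shows that the jump at a break point is the single term $4c_\fm w(\lambda)\ne0$, so the support is not empty.
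\end{proof}

For a prime $\ell\nmid6N$, the Hecke operator acts on sequences indexed by the integers prime to $6N$ by
$$
(T_\ell A)(n)=A(\ell n)+\psi(\ell)A(n/\ell).
$$
The \emph{size} of a polynomial in these operators is the largest value of $\prod\ell^{e_\ell}$ over its monomials $\prod T_\ell^{e_\ell}$.

\begin{lem}\label{lem:hecke}
Let $T$ be a nonzero polynomial of size $m'$ in operators $T_\ell$ with $\ell$ split in $F$. If $\Psi$ is a weight of size $m$, then $TA_\Psi$ is the coefficient sequence of a weight $T\Psi$ of size $mm'$. If a sequence $A$ vanishes for $n\le Y$, then $TA$ vanishes for $n\le Y/m'$.
\end{lem}

\begin{proof}
If $(\ell)=\fl\bar\fl$, then $T_\ell A_\Psi$ is the coefficient sequence of
$$
(T_\ell\Psi)(\fa,s)=\Psi(\fa\fl,s)+\Psi(\fa\bar\fl,s).
$$
So $T_\ell$ multiplies $\sum c_\fm\fm$ by $\fl+\bar\fl$ in the algebra generated by the split prime ideals, with relations $\fl\bar\fl=\varphi(\ell)$. This is a Laurent polynomial ring with the primitive ideals as a basis, and the elements $\fl+\bar\fl$ are algebraically independent. Hence the new $c_\fm$ are not all zero. The last assertion is clear.
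\end{proof}

The next proof averages $Z_t$ along a closed geodesic. Averaging of this kind goes back to Hecke. Related constructions of mock modular forms are due to Charollois and Li \cite{CL} and to Li and Schwagenscheidt \cite{LS}.

\begin{prop}\label{prop:HR}
Suppose $H$ is primitive of index $N$ and $c(H)<1$. Then, for a suitable $\xi$, there are a weight $\Psi$ of size $1$ and constants $c_f$ such that
\begin{equation}\label{eq:vanish}
A_\Psi(n)+\sum_fc_fA_f(n)=0\qquad\text{for }n<\frac{(1-c(H))N}{144},\quad(n,6N)=1.
\end{equation}
Here $f=\sum A_f(n)q^n$ runs over finitely many newforms of weight one and character $\psi$ that are unramified outside $6N$ and are not induced from $F$.
\end{prop}

\begin{proof}
Put $N_0=4\prod_{p\mid N}p$ and $N^*=\operatorname{lcm}(576N,24N_0^2)$. By Lemma \ref{lem:type}, choose a Dirichlet character $\xi\in W$ whose conductor divides $N_0$. Put
$$
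G(\tau)=(\eta H_\xi)(24N\tau),\qquad \widehat G=G-E_0.
$$
The transformation laws of unary theta series \cite[\S2]{Sh} and Lemma \ref{lem:type}(i) show that $\widehat G$ and all the $Z_t$ have weight one and character $\psi$ on $\Gamma_0(N^*)$. Since $c(H_\xi)\le c(H)<1$, the function $\widehat G$ decays exponentially at every cusp, and every exponent in $G$ is at least $(1-c(H))N$.

Let $Z$ and $E$ be the means of $Z_t$ and $E_t$ over $0\le t\le2R$. If $Q(\lambda)>0$, then $b_t=\sgn(a)\sqrt{Q(\lambda)/6}\,\sinh(t(\lambda)-t)$. Using this and the symmetry $b\mapsto-b$, we find that $Z=G_0-E_0+E$, where
$$
G_0=2\sum_{a>0,\ Q(\lambda)>0}w(\lambda)\,\sigma(t(\lambda))\,q^{Q(\lambda)}.
$$
Unfold $E$ with the unit $e^{2R}$. The terms with $Q(\lambda)>0$ give integrals of odd functions over $\R$, and vanish. The terms with $Q(\lambda)=-n<0$ give multiples of
$$
q^{-n}\int_\R\erfc\bigl(\sqrt{4\pi nv}\cosh t\bigr)\,dt=q^{-n}\,\Gamma(0,4\pi nv).
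$$
So $\widehat G-Z=G-G_0-E$ is a harmonic form of weight one that decays at every cusp. By Stokes's theorem it is holomorphic \cite[\S3]{BF}. Therefore $E=0$ and
$$
G=G_0+g,\qquad g\in S_1(\Gamma_0(N^*),\psi).
$$
For $(n,6N)=1$, the coefficient of $q^{dn}$ in $G_0$ is $A_{\Psi_0}(n)$. In $g$ it is a linear combination of the $A_f(n)$, for newforms $f$ of level dividing $N^*$.

It remains to absorb into $\Psi$ the newforms induced from $F$. Let $f$ be induced from a character $\chi$ of conductor $\mathfrak f$. Then $\operatorname{disc}(F)\,\Nm\mathfrak f$ divides $N^*$, and $\chi((n))=\varphi(n)$ for positive integers $n$ prime to $6N$. We claim that $\mathfrak f\mid C\sqrt{6N}$.

Let $p\ge5$ and $p^k\,\|\,N$ with $k\ge1$, so that $p$ has exponent $\max(k,2)$ in $N^*$. If $k$ is odd, then $p$ ramifies and the exponent of $\mathfrak f$ is at most $\max(k,2)-1\le k$. If $p$ is inert, the exponent is at most $k/2$. If $p$ splits, the two exponents have sum at most $k$. They are equal or both at most $1$, because $\varphi$ has conductor exponent at most $1$, so each is at most $k/2$. For $p=2,3$ the exponent in $N^*$ is at most $k+9$ and that of $\varphi$ is at most $3$. The same argument applies, with the factor $C$ covering the excess. This proves the claim.

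Hence $\chi((\alpha))=\varphi(\alpha)$ for $\alpha\in P$. The function $\frac12(\chi(\fa)+\chi(\bar\fa))$ therefore satisfies \eqref{eq:rules}, and its coefficients are $A_f(n)$. It can be included in $\Phi$.
\end{proof}

\section{The First Nonzero Coefficient of a Hecke--Rogers Series}\label{sec:first}

No condition on $\omega(N)$ is needed in this section.

\begin{thm}\label{thm:first}
There is an absolute constant $\beta>0$ such that, for large $N$, every Hecke--Rogers weight $\Psi$ of size $N^\beta$ has $A_\Psi(n)\ne0$ for some $n\le N^{1-\beta}$.
\end{thm}

We need four lemmas.

\begin{lem}\label{lem:lattice}
\textup{(i)} An arc of length $1$ in $\G$ contains $[\fa]$ for $O(XN^{-1/2}+X^{1/2})$ ideals of norm at most $X$. Of these, $O(XN^{-1/2}+1)$ are primitive.

\textup{(ii)} There is an absolute even integer $j$ with the following property. If $N^{0.99}\le Y\le N$, then every arc of length $\frac18\log N$ contains $[\fa]$ for at least $YN^{-1/2-o(1)}$ primitive ideals whose norm is at most $Y$ and has no prime factor below $z=N^{1/j}$.
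\end{lem}

\begin{proof}
Write $x\in\G$ as $(\fc^{-1},s)$ with $\fc$ integral, and put
$$
\mathcal L_x=\{(e^{-s}\alpha,e^s\alpha')/\sqrt{\Nm\fc}:\ \alpha\in\fc\cap\mathcal O\}.
$$
This lattice has covolume $V=2C\sqrt{6N}$. On it, the product $y_1y_2$ of the coordinates is a primitive anisotropic integral quadratic form of discriminant $V^2$. In particular, nonzero vectors have length at least $1$. Through $\fa=\alpha\fc^{-1}$, the ideals with $[\fa]\in x+[0,1)$ and $\Nm\fa\le X$ correspond to the points of $\mathcal L_x$ in the sector
$$
y_1,y_2>0,\qquad y_1y_2\le X,\qquad 1\le y_1/y_2<e^2
$$
for which $y_1y_2$ is prime to $6N$. Primitive ideals correspond to primitive points. The sector has area $X$ and lies in a disc of radius $O(X^{1/2})$ about the origin. This gives (i).

A nonzero vector stays shorter than $N^{1/20}$ on an interval of $s$ of length at most $\frac1{10}\log N$, since $|y_1y_2|\ge1$. When a primitive vector has length exactly $N^{1/20}$, it is a shortest vector. So the arc in (ii) contains some $x+[0,1)$ for which $\mathcal L_x$ has minimum at least $N^{1/20}$.

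Take $X=Y$. Each coset of $k\mathcal L_x$ has $Y/(k^2V)+O(Y^{1/2}N^{-1/20})$ points in the sector. The form has at most $2p-1$ zeros modulo any prime $p$. Thus its values satisfy the hypotheses of a sieve of dimension $2$ and level $N^{1/100}$. By the fundamental lemma \cite[Chapter 6]{IK}, if $j$ is large, there are $\gg Y/(V\log^2N)$ points for which $y_1y_2$ has no prime factor below $z$.

An imprimitive point among these is a multiple of a primitive point by an integer at least $z$. There are $O(Y/(zV)+Y^{1/2}N^{-1/20})$ such points. For each of the $O(1)$ primes $p\ge z$ dividing $N$, the points with $p\mid y_1y_2$ form a sublattice of index $p$, which contributes $O(Y/(pV)+1)$ primitive points. Discarding these points leaves the required number.
\end{proof}

In the next lemma, $B^+$ is the $1$-neighbourhood of a set $B\subset\G$, and
$$
B_\fb=(B+[\fb])\cap(B-[\fb]),\qquad B^+_\fb=(B^++[\fb])\cap(B^+-[\fb]).
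$$

\begin{lem}\label{lem:large}
Let $\Psi$ be a weight of size $N^{1/10}$ with support $B$, and put $\rho=|B|/|\G|$. Suppose that $A_\Psi(n)=0$ for $n\le Y$, where $N^{0.99}\le Y\le N$. Then there is $M\in[z,Y^{1/2}]$ such that, summing over primitive $\fb$ with $M\le\Nm\fb<2M$,
\begin{gather}
\rho\,YN^{-o(1)}\le\sum_\fb\#\{\fc\text{ primitive}:\ \Nm\fc\le Y/M,\ [\fc]\in B_\fb\},\label{eq:lower}\\
\sum_\fb|B^+_\fb|\le\rho^{1+1/j}MN^{1/2+o(1)}.\label{eq:expand}
\end{gather}
Moreover,
\begin{equation}\label{eq:rho}
\rho\ge(Y/N)^{j/2}N^{-o(1)}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:support}, $\rho>0$ and $B$ contains $\gg|B|/\log N$ disjoint arcs of length $\frac18\log N$ on which $\Psi$ has no zero. Lemma \ref{lem:lattice}(ii) then supplies at least $\rho YN^{-o(1)}$ primitive ideals $\fa$ with $\Psi(\fa,0)\ne0$.

For each of them, $A_\Psi(\Nm\fa)=0$ and $\Psi(\bar\fa,0)=\Psi(\fa,0)$. So $\Psi$ is nonzero at an ideal of the same norm other than $\fa$ and $\bar\fa$. Such an ideal is $\fc\bar\fb$ for a factorization $\fa=\fc\fb$ with both factors nontrivial. Conjugating it if necessary, we may assume that $z\le\Nm\fb\le Y^{1/2}$. Since $[\fc]\pm[\fb]\in B$, a dyadic decomposition gives \eqref{eq:lower}.

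Let $\mathcal T$ be the operator on $L^2(\G)$ given by the sum of the translations by $2[\fb]$. It is self-adjoint, so Jensen's inequality gives
$$
\Bigl(\frac1{|B^+|}\sum_\fb|B^+_\fb|\Bigr)^j
=\Bigl(\frac{\langle\mathcal T\mathbf 1_{B^+},\mathbf 1_{B^+}\rangle}{|B^+|}\Bigr)^j
\le\frac{\langle\mathcal T^j\mathbf 1_{B^+},\mathbf 1_{B^+}\rangle}{|B^+|}
\le\sup_x\,(\mathcal T^j\mathbf 1_{B^+})(x).
$$
By the divisor bound, $(\mathcal T^j\mathbf 1_{B^+})(x)$ is at most $N^{o(1)}$ times the number of ideals $\fa$ with $\Nm\fa\le(2M)^j$ and $x+2[\fa]\in B^+$. We have $|B^+|\le2|B|$ by Lemma \ref{lem:support}. So by \eqref{eq:size} the possible $[\fa]$ are covered by $|B|N^{o(1)}$ unit arcs. As $M^j\ge N$, each arc accounts for $O(M^jN^{-1/2})$ ideals. The supremum is therefore at most $\rho M^jN^{o(1)}$, which proves \eqref{eq:expand}.

Finally, $B_\fb$ is covered by $O(|B^+_\fb|)$ unit arcs. Lemma \ref{lem:lattice}(i), \eqref{eq:lower} and \eqref{eq:expand} give
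$$
\rho Y\le N^{o(1)}\Bigl(\frac Y{MN^{1/2}}+1\Bigr)\rho^{1+1/j}MN^{1/2}\le\rho^{1+1/j}(NY)^{1/2}N^{o(1)},
$$
and \eqref{eq:rho} follows.
\end{proof}

\begin{lem}\label{lem:primes}
All but at most $hN^{-1/200}$ circles of $\G$ contain $[\mathfrak p]$ for a split prime ideal $\mathfrak p$ of norm at most $N^{0.99}$.
\end{lem}

\begin{proof}
Let $\chi$ run over the $h$ characters of the group of circles. They are Hecke characters of finite order, and their $L$-functions have conductor $O(N)$. Write $\|S\|^2=\sum_{\chi\ne1}|S(\chi)|^2$. If $|u_\fa|\le N^{o(1)}$ and $X\le N$, then
\begin{equation}\label{eq:mean}
\Bigl\|\sum_{\Nm\fa\le X}u_\fa\chi(\fa)\Bigr\|\le N^{o(1)}\bigl(X+X^{1/2}N^{1/4}\bigr).
\end{equation}
For a sum over primitive ideals this follows from orthogonality, since there are at most $XR(XN^{-1/2}+1)N^{o(1)}$ pairs lying on a common circle. In general, write each ideal as an integer $k$ times a primitive ideal, and sum over $k$.

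Put $Y=N^{0.99}$ and $U=N^{1/20}$. Fix a nonzero smooth function $\phi\ge0$ supported in $[\frac12,1]$, and let
$$
S(\chi)=\sum_\fa\Lambda(\fa)\chi(\fa)\phi(\Nm\fa/Y).
$$
We apply Vaughan's identity for ideals,
$$
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log{}-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1.
$$
The first term contributes nothing. In the second and third, the smooth sum over the unrestricted variable is at most $N^{1/2+o(1)}$ for $\chi\ne1$, by the convexity bound near $\operatorname{Re}s=0$. These terms have norm at most $h^{1/2}U^2N^{1/2+o(1)}\le N^{0.85+o(1)}$.

In the last term, decompose dyadically and separate the variables by Mellin inversion. The shorter of the factors $\mu_{>U}$ and $\Lambda_{>U}$ has length $M$ with $U\ll M\ll Y^{1/2}$. By (ZF) and Littlewood's argument, $1/L$ and $L'/L$ are $O_\epsilon((N|s|)^\epsilon)$ in $\operatorname{Re}s\ge9/10$. Hence this factor is at most $M^{9/10}N^{o(1)}$ for every $\chi\ne1$, up to a power of the Mellin variable that is absorbed by the smoothness of $\phi$. Applying \eqref{eq:mean} to the other two factors together gives the bound
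$$
N^{o(1)}\bigl(YM^{-1/10}+Y^{1/2}M^{2/5}N^{1/4}\bigr)\le YN^{-1/200+o(1)}.
$$
Thus $\|S\|\le YN^{-1/200+o(1)}$, while (ZF) gives $S(1)\gg Y$.

By Parseval's identity, all but $hN^{-1/100+o(1)}$ circles contribute at least $S(1)/2h$ to $S(1)$. Inert primes and higher prime powers contribute at most $Y^{1/2+o(1)}$ in all, so they can account for at most $hY^{-1/2+o(1)}$ of these circles.
\end{proof}

Lemma \ref{lem:primes} says nothing about position on a circle. For that we need characters of infinite order, which (ZF) does not cover.

\begin{lem}\label{lem:arcs}
If $N^{(1-\delta_0)/2}\le X\le N$, then every arc $J\subset\G$ satisfies
$$
\#\{\fc:\ \Nm\fc\le X,\ [\fc]\in J\}\le XN^{o(1)}\bigl(|J|N^{-1/2}+N^{-\delta_0/4}\bigr).
$$
\end{lem}

\begin{proof}
Put $K=\lceil N^{\delta_0/4}\rceil$. On its circle, majorize $\mathbf 1_J$ by a trigonometric polynomial of degree $K$ with bounded coefficients and mean $|J|/R+O(1/K)$. Extended by zero, this is a combination of $O(hK)$ characters of $\G$ with coefficients $O(1/h)$. Sum it over ideals with the weight $e^{-\Nm\fc/X}$. The trivial character gives an acceptable contribution.

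Each other character is a Hecke character of $F$ that is not a power of the norm. Its $L$-function is entire and, by automorphic induction, belongs to $\mathrm{GL}_2$ over $\Q$. The analytic conductor at $\frac12+iy$ is $O(N(K+|y|)^2)$, and the omitted Euler factors are $N^{o(1)}$. By (MV), the weighted sum is at most $X^{1/2}K^{1/2}N^{1/4-\delta_0+o(1)}$. The total contribution of these characters is at most
\[
X^{1/2}K^{3/2}N^{1/4-\delta_0+o(1)}\le XN^{-3\delta_0/8+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Put $\gamma=\delta_0/(100j)$ and $\beta=\gamma/(100j)$. Suppose that $\Psi$ has size $N^\beta$ and that $A_\Psi(n)=0$ for $n\le N^{1-\beta}$.

For a split prime ideal we have $A_\Psi(\Nm\mathfrak p)=2\Psi(\mathfrak p,0)$. So $\Psi$ vanishes on every circle that has no break point and contains a prime as in Lemma \ref{lem:primes}. With \eqref{eq:rho} this gives
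$$
N^{-j\beta}\le\rho\le N^{-1/200}+O(N^{2\beta}/h).
$$
Hence $h\ll N^{(j+2)\beta}$, and so $h\le N^{\gamma/4}$.

Cut each circle into $\lceil N^{\gamma/2}\rceil$ equal arcs. By (ZF) there are $N^{\gamma-o(1)}$ split primes up to $N^\gamma$ not dividing $6N$. So two prime ideals $\fl_1,\fl_2$ of distinct norms $\ell_1,\ell_2\le N^\gamma$ lie in the same arc. Then $\fl_1=\alpha\fl_2$ with $\alpha\in P$, and $t=t(\alpha)$ satisfies $|t|\le RN^{-\gamma/2}$. For $D=\bar\varphi(\alpha)T_{\ell_1}-T_{\ell_2}$, the rules \eqref{eq:rules} give
$$
(D\Psi)(\fa,s)=\Psi(\fa\fl_2,s+t)-\Psi(\fa\fl_2,s)+\Psi(\fa\bar\fl_2,s-t)-\Psi(\fa\bar\fl_2,s).
$$
Thus $D^2\Psi$ is a sum of second differences of translates of $\Psi$. It vanishes except within distance $2|t|$ of $O(N^{2\beta})$ points.

By Lemma \ref{lem:hecke}, $D^2\Psi$ is a weight of size $N^{3\gamma}$ whose coefficients vanish up to $Y=N^{1-3\gamma}$. Let $B$ and $\rho$ now refer to $D^2\Psi$. The last paragraph and \eqref{eq:rho} show that $B$ contains no whole circle and that
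\begin{equation}\label{eq:window}
N^{-3j\gamma}\le\rho\le N^{-\gamma/4}.
\end{equation}
By Lemma \ref{lem:support}, each $B_\fb$ is a union of $O(N^{6\gamma})$ arcs or points. Since $Y/M\ge Y^{1/2}$, we may apply Lemma \ref{lem:arcs} in \eqref{eq:lower}. Using \eqref{eq:expand}, and noting that there are at most $MN^{o(1)}$ ideals $\fb$, we obtain
$$
\rho\le N^{o(1)}\bigl(\rho^{1+1/j}+N^{6\gamma-\delta_0/4}\bigr).
$$
This contradicts \eqref{eq:window}, because $(3j+6)\gamma<\delta_0/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsubsection*{Case 1} $6N$ is not a square. Suppose that $c(H)\le1-N^{-\delta}$. Then \eqref{eq:vanish} holds for $n<N^{1-\delta}/144$. We remove the newforms from it, using $T_\ell A_f=A_f(\ell)A_f$.

By (ZF) and the explicit formula, a nonprincipal character $\chi$ modulo $24N$ satisfies
$$
\sum_{\ell\le x}\chi(\ell)\log\ell\ll x^{9/10}\log^2(Nx).
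$$
Take $x=(\log N)^{30}$, and let $\mathcal P$ be the set of primes $\ell\le x$ that split in $F$ and do not divide $6N$. Let $K\ne F$ be a quadratic field unramified outside $6N$. Applying the estimate to $\chi_F$, $\chi_K$ and $\chi_F\chi_K$ shows that at least a third of $\mathcal P$, weighted by $\log\ell$, is inert in $K$.

There are at most $2^{\omega(N)+3}$ such fields. Choosing primes greedily, we find a set $\mathcal P_0\subset\mathcal P$ of $O(\omega(N))$ primes such that each field has an inert prime in $\mathcal P_0$. If $f$ is induced from $K$ and $\ell$ is inert in $K$, then $A_f(\ell)=0$.

By (DS), the remaining $f$ have projective image $A_4$, $S_4$ or $A_5$. As in Duke \cite{Du}, we use the fact that such a form has few possible eigenvalues. Elements of these groups have order at most $5$, so
$$
A_f(\ell)^2/\psi(\ell)\in\mathcal E=\{0,\ 1,\ 2,\ 4,\ (3\pm\sqrt5)/2\}.
$$
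Fix $\ell_0\in\mathcal P$. Then
$$
T=\prod_{y\in\mathcal E}\bigl(T_{\ell_0}^2-y\psi(\ell_0)\bigr)\prod_{\ell\in\mathcal P_0}T_\ell
$$
annihilates every $A_f$ in \eqref{eq:vanish}. Its size is
$$
m\le(\log N)^{O(\omega(N))}\le N^{O(\delta)}.
$$
By Lemma \ref{lem:hecke}, $T\Psi$ is a weight of size $m$ whose coefficients vanish for $n<N^{1-\delta}/(144m)$. If $\delta$ is small enough in terms of $\beta$, this contradicts Theorem \ref{thm:first}.

\subsubsection*{Case 2} $N=6k^2$. Here we show that $c(H)\ge1$ for all large $k$. Suppose that $c(H)<1$.

Let $\xi\in W$. The function $\widehat G=\eta\widehat H_\xi$ has weight one on some $\Gamma(M)$ and decays exponentially at the cusps. Let $E(\tau,s)$ be the Eisenstein series of weight one for $\Gamma(M)$ formed from $v^s$ at infinity. By Hecke's theory it is regular at $s=0$, and $E(\tau,0)$ is holomorphic in $\tau$. By Stokes's theorem,
$$
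\int_{\Gamma(M)\backslash\mathbb H}E(\tau,s)\,\frac{\partial\widehat G}{\partial\bar\tau}\,d\tau\wedge d\bar\tau
$$
vanishes at $s=0$. The constant Fourier coefficient of $\partial\widehat G/\partial\bar\tau$ is a nonzero multiple of
$$
v^{-1/2}\sum_{a>0}\leg{12}a\xi(ka)\,a\,e^{-\pi a^2v/6}.
$$
Unfolding and continuing analytically, we obtain
\begin{equation}\label{eq:Lzero}
\sum_{a>0}\leg{12}a\xi(ka)\,a^{-2s}\Big|_{s=0}=0\qquad(\xi\in W).
\end{equation}

Let $\vartheta=\prod\vartheta_p$ be a character modulo $12k$ with $\vartheta_p(-1)=\epsilon_p$ for all $p$, and with $\vartheta_p$ primitive for $p\mid k$. Such characters exist, since every prime power at least $5$ has primitive characters of both parities. By Lemma \ref{lem:type}(ii), $W$ contains $\prod_{p\mid k}\bar\vartheta_p\prod_{p\nmid k}\vartheta_p$, regarded as a character modulo $2N$. In particular $\vartheta$ is odd.

The Weil representation is the tensor product of its local factors, so $W$ is stable under the Fourier transform at the primes dividing $k$. Applying this transform gives $\xi\in W$ for which $\xi(ka)$ is a nonzero multiple of $\vartheta(a)$. So \eqref{eq:Lzero} says that $L(0,\chi)=0$, where $\chi=\leg{12}\cdot\vartheta$.

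The primitive character $\chi^*$ inducing $\chi$ is odd, so $L(0,\chi^*)\ne0$. It is ramified at every $p\mid k$. Hence $\chi^*(p)=1$ for some $p\in\{2,3\}$ with $p\nmid k$.

Now vary only the component of $\vartheta$ at the largest prime power $r$ dividing $12k$. Note that $r\to\infty$ with $k$. At least a quarter of the characters modulo $r$ are primitive of the required parity. The proportion that take a prescribed value at $2$ or at $3$ is $O(1/\log r)$, since these numbers have multiplicative order $\gg\log r$ when prime to $r$. So for large $k$ some choice of $\vartheta$ has $L(0,\chi)\ne0$. This contradiction completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Both equations for $r$ and $s$ are solvable by a theorem of Legendre, and reduction modulo $3$ shows that $3\mid r$. Put
$$
(x,y)=\begin{cases}(2r^2+1,\ 2rs)&\text{if }p\equiv1\pmod{12},\\
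(r^2-1,\ rs)&\text{if }p\equiv7\pmod{24}.\end{cases}
$$
Then $x^2-py^2=1$ and $\theta=(x-1)/y$. We use the series $E_t$ and $Z_t$ of Section \ref{sec:weights}, with $N=6p$ and $\xi=\xi_{p,k}$. Multiplication of $\lambda=6(b+a\sqrt p)$ by $u=x+y\sqrt p$ is the map
$$
(a,b)\mapsto(ax+by,\ bx+pay).
$$
In the first case this map is the identity modulo $12$, and it changes the sign of $b$ modulo $p$. In the second case it fixes $b$ modulo $p$ and $ab$ modulo $3$, and it changes the sign of $ab$ modulo $4$. In both cases $w(u\lambda)=-w(\lambda)$.

Put $t_0=\log u$. Then $E_{t_0}=-E_0$, and hence
$$
\tfrac12Z_{t_0}=2\sum_{\substack{a>0,\ Q(\lambda)>0\\ 0<t(\lambda)<t_0}}w(\lambda)q^{Q(\lambda)}-E_0.
$$
The reflection $\lambda\mapsto-u\lambda'$ preserves $w$ and $Q$, and exchanges the two halves of the sector of summation. Its fixed line is $b=\theta a$. On this line $3\mid ab$, so $w=0$. Folding the sector in half and using the symmetry $b\mapsto-b$, we get
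$$
\tfrac12Z_{t_0}(\tau/24N)=\eta(\tau)\bigl(M_{p,k}(\tau)-\Theta^*_\xi(\tau)\bigr).
$$
The left side has weight one on a congruence subgroup and decays exponentially at every cusp. Therefore $M_{p,k}$ is a mock theta function of order $p$ with $c(M_{p,k})<1$. The lower bound follows from Theorem \ref{thm:main}.

\section{Concluding Remarks}

We expect Theorem \ref{thm:main} to hold without the condition on $\omega(N)$, but we have not proved this. The condition is used only in Case 1 of Section \ref{sec:main}, where $O(\omega(N))$ Hecke operators are spent on the other quadratic fields. Removing it would show that for each $c<1$ only finitely many indices occur.

We have not tried to compute $\delta$ or the point from which the theorem applies. An explicit version would be the first step towards listing all mock theta functions with $c(H)\le1/5$, that is, all those that grow as slowly as Ramanujan's $\chi_0$.

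\end{document}
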